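\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\id{\mathrm{id}}
\newcommand\Diff{\mathcal{D}}
\newcommand\Stab{\mathcal{S}}
\newcommand\Orb{\mathcal{O}}
\newcommand\Crit{\mathcal{K}}
\newcommand\tM{\widetilde{M}}
\newcommand\tN{\widetilde{N}}
\newcommand\tW{\widetilde{W}}
\newcommand\tZ{\widetilde{Z}}
\newcommand\hU{\widehat{U}}
\newcommand\hL{\widehat{L}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\supp}{supp}

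\begin{document}

\title[Functions on surfaces and the universal covering]
{Functions on surfaces and \\ lifts to the universal covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a smooth map from a compact surface $M$ with $\chi(M)<0$ to the
line or the circle. Under mild assumptions on the critical points,
S.~Maksymenko showed that the $f$-preserving diffeomorphisms isotopic to the
identity can be made fixed on a subsurface whose complement consists of
disks, cylinders and M\"obius bands, without changing their group of path
components. This splits the fundamental group of the orbit of $f$ into a
direct product. We give a short proof under the same assumptions. One trace
computation on the universal covering shows that the lift of such a
diffeomorphism is a shift along level curves over the subsurface. The time of
the shift is unique, and the theorem follows by scaling it to zero.
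\end{abstract}

\maketitle

\section{Introduction}
Throughout, $M$ is a compact connected smooth surface, possibly
non-orientable and possibly with boundary, and $P$ stands for $\R$ or
$S^1=\R/\Z$. The diffeomorphism group $\Diff(M)$ acts on $C^\infty(M,P)$ by
composition. The stabilizer and the orbit of a map $f$ are
\[
\Stab(f)=\{h\in\Diff(M)\mid f\circ h=f\},\qquad
\Orb(f)=\{f\circ h\mid h\in\Diff(M)\}.
\]
All these spaces carry the $C^\infty$ topology. We write $\Diff_{\id}(M)$ for
the path component of $\id_M$ in $\Diff(M)$ and $\Orb_f(f)$ for that of $f$ in
$\Orb(f)$. The following conditions on $f$ are taken from \cite{M10}.
\begin{itemize}
\item[\sf(Bd)] $f$ is locally constant on $\partial M$ and has no critical
points there.
\item[\sf(Isol)] The critical set of $f$ is finite.
\item[\sf(Fibr)] The map $\Diff(M)\to\Orb(f)$, $h\mapsto f\circ h^{-1}$, is a
Serre fibration.
\end{itemize}
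An isolated interior critical point has a topological chart
$w\in\mathbb{C}$ in which, up to a reparametrization of the target,
\begin{equation}\label{eq:local}
f=\pm|w|^2\qquad\text{or}\qquad f=\operatorname{Re}w^n,\quad n\geq1,
\end{equation}
see \cite{Dancer,Prishlyak}. The first case is a local extremum. In the second
the point is called a \emph{saddle}.

Maksymenko \cite{M06,Misol} found the higher homotopy groups of $\Orb_f(f)$
for a class of maps containing all Morse maps. In \cite{M10} he reduced the
computation of $\pi_1\Orb_f(f)$ for $\chi(M)<0$ to disks, cylinders and
M\"obius bands. For maps whose singularities are homogeneous polynomials, the
reduction is taken up again in \cite{M20}, and the three remaining surfaces
are studied in \cite{M20,KM19,KM23}. This note gives a simpler proof of the
reduction in the generality of \cite{M10}.

\subsection{Admissible critical points}
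One analytic assumption on the saddles is needed.

\begin{definition}[\cite{M10}]\label{def:adm}
A saddle $z$ is \emph{admissible} if some neighbourhood $U_z$ of $z$, free of
other critical points, carries a smooth vector field $F_z$ with local flow
$\Phi_z$ such that:
\begin{enumerate}
\item $df(F_z)=0$, and $F_z$ vanishes exactly at $z$;
\item each germ of a diffeomorphism $(M,z)\to(M,z)$ that keeps every point on
its $F_z$-orbit has the form $x\mapsto\Phi_z(x,\sigma(x))$ for a smooth germ
$\sigma$.
\end{enumerate}
\end{definition}

The corresponding axiom, which holds for Morse maps, is
\begin{itemize}
\item[\sf(SA)] $f$ has only admissible saddles.
\end{itemize}

\subsection{Main result}
Put $\Stab'(f)=\Stab(f)\cap\Diff_{\id}(M)$. For a closed set $X\subset M$, let
$\Stab'(f,X)$ consist of those $h\in\Stab'(f)$ that are the identity near $X$.
For a subsurface $B$ we write $\partial B$ for its boundary as a manifold and
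$\fr B$ for its frontier in $M$. Let $\Stab'(f|_B,\partial B)$ be the group of
$f$-preserving diffeomorphisms of $B$ that are isotopic to $\id_B$ relative to
a neighbourhood of $\partial B$.

\begin{theorem}[cf.\ {\cite[Theorem 1.7]{M10}}]\label{th:main}
Let $\chi(M)<0$ and let $f\colon M\to P$ satisfy {\sf(Bd)}, {\sf(Isol)} and
{\sf(SA)}. There is a compact subsurface $X\subset M$ such that the following
holds, where $B_1,\dots,B_l$ are the components of $\overline{M\setminus X}$.
\begin{enumerate}
\item[\rm(1)] $f$ is locally constant on $\partial X$. Each $B_j$ is a disk, a
cylinder or a M\"obius band, contains a critical point of $f$, and has
$\fr B_j\subset X$.
\item[\rm(2)] If $h\in\Stab'(f,X)$, then each $h|_{B_j}$ is isotopic in $B_j$
to the identity relative to a neighbourhood of $\fr B_j$.
\item[\rm(3)] The inclusion induces an isomorphism
$\pi_0\Stab'(f,X)\cong\pi_0\Stab'(f)$.
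\item[\rm(4)] Extension by the identity induces an isomorphism
\[
\prod_{j=1}^{l}\pi_0\Stab'(f|_{B_j},\partial B_j)\cong\pi_0\Stab'(f).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:frontier}
In \cite{M10}, statements (1) and (2) are written with the symbol
$\partial B_j$. This makes no difference when $M$ is closed. When
$\partial M\neq\varnothing$ the symbol has to be read as the frontier. That is
the case treated in the original proof, see \cite[Claim 7.2]{M10}, and
Example~\ref{ex:boundary} shows that the statement with the manifold boundary
is false. The product formula (4) does hold with the manifold boundary.
\end{remark}

\begin{theorem}[{\cite[Theorem 1.8]{M10}}]\label{th:orbit}
If in addition $f$ satisfies {\sf(Fibr)}, then
\[
\pi_1\Orb_f(f)\cong\prod_{j=1}^{l}\pi_0\Stab'(f|_{B_j},\partial B_j).
\]
\end{theorem}
\begin{proof}
We argue as in \cite{M10}. The fibration in {\sf(Fibr)} restricts to a Serre
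fibration $\Diff_{\id}(M)\to\Orb_f(f)$ with fibre $\Stab'(f)$. Its total space
is contractible because $\chi(M)<0$, see \cite{EE,ES,Gramain}. Hence
$\pi_1\Orb_f(f)\cong\pi_0\Stab'(f)$, and (4) applies.
\end{proof}

\subsection{Relation to earlier work}
The proof in \cite{M10} extends results of Jaco and Shalen \cite{JS} on
homotopies of incompressible subsurfaces. It then closes up these subsurfaces
and counts invariant cells case by case, excludes Dehn twists between the
subsurfaces by a further argument, and proves the two halves of (3) by
different deformations, which rest on \cite{M03,M06}.

We work instead with one lift $\tilde h$ of $h$ to the universal covering and
show that $\tilde h$ itself preserves the critical edges lying over $X$. This
is stronger than the same statement for $h$, and shorter to prove. It already
excludes Dehn twists, it needs no case distinction for non-orientable
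surfaces, and it leads to a single deformation that gives (2), (3) and (4).

Several ingredients are borrowed. The subsurface $X$ is essentially that of
\cite{M10}. The idea of combining a Lefschetz count with propagation from one
invariant edge also comes from there. The trace we use goes back to
Reidemeister and Wecken, and we apply it as Stallings \cite{Stallings} did in
his proof of Gottlieb's theorem \cite{Gottlieb}. Shift functions, their
Jacobian criterion, their cut-offs, and flows reversed by deck transformations
are Maksymenko's tools \cite{M03,M06}. He uses the universal covering of a
cylinder in a related way in \cite{M20}. Everything we need about traces and
shifts is proved below.

Apart from \eqref{eq:local} and textbook topology, the proof of
Theorem~\ref{th:main} quotes only the following classical fact
\cite{Smale,Epstein,ES,Gramain}.
\begin{itemize}
\item[$(*)$] \emph{Let $B$ be a disk, a M\"obius band or a cylinder, and let
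$h$ be a diffeomorphism of $B$ fixed near $\partial B$. If $B$ is a cylinder,
assume that some lift of $h$ to the universal covering is fixed on both
boundary lines. Then $h$ is isotopic to $\id_B$ relative to a neighbourhood of
$\partial B$.}
\end{itemize}

\subsection{Structure of the paper}
The subsurface $X$ is constructed in \S\ref{sec:X}. The trace computation
occupies \S\ref{sec:lift}. In \S\ref{sec:shift} we write $\tilde h$ as a shift
along a flow, and in \S\ref{sec:proof} we deduce Theorem~\ref{th:main}. The
assumptions of that theorem are in force from now on.

\section{The subsurface associated to a map $M\to P$}\label{sec:X}

\subsection{Atoms}
A \emph{critical component} is a component of a level set of $f$ that contains
a critical point. Let $\Crit$ be the union of all critical components. It is
non-empty because $\chi(M)\neq0$. We recall the usual picture given by
\eqref{eq:local}. A critical component is either an extremum or a finite graph
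whose vertices are the saddles on it. The set $M\setminus\Crit$ consists of
finitely many cylinders $S^1\times J$, where $J\subset\R$ is a bounded interval
and $f$ is the projection to $J$, taken modulo $1$ if $P=S^1$. The interval is
half-open if the cylinder contains a circle of $\partial M$, and open
otherwise.

In each open cylinder take the \emph{middle circle}, the one over the midpoint
of $J$. Let $C$ be the union of the middle circles and $E$ the union of the
non-contractible ones. Both sets are invariant under $\Stab(f)$. We call the
components of $M\setminus C$ \emph{atoms} and the components of $M\setminus E$
\emph{blocks}. An atom contains exactly one critical component and is a
regular neighbourhood of it.

\subsection{Blocks of negative Euler characteristic}\label{sec:blocks}
Each contractible middle circle bounds a closed disk, which misses $E$. Since
$M\neq S^2$, this disk is unique, and any two such disks are nested or
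disjoint. Remove from a block the maximal disks lying in it. What remains is
open and connected, misses $C$, and has its frontier in $C$, so it is an atom.
Thus \emph{each block is an atom with finitely many disjoint disks attached}.

A block with $\chi>0$ would be an open disk, and then a circle of $E$ would be
contractible. So all blocks have $\chi\leq0$. Their Euler characteristics add
up to $\chi(M)<0$. Let $N_1,\dots,N_k$, where $k\geq1$, be the blocks with
$\chi<0$. Let $R_i$ be the atom left after removing the maximal disks from
$N_i$, and let $K_i$ be its critical component. As
$\chi(K_i)=\chi(R_i)\leq\chi(N_i)<0$, each $K_i$ is a graph. Put
\[
X=\overline{R_1}\cup\dots\cup\overline{R_k}.
\]

\begin{lemma}\label{lm:X}
$X$ satisfies statement {\rm(1)} of Theorem~\ref{th:main}. If $B_j$ is a
cylinder, then its boundary circles are non-contractible in $M$.
\end{lemma}
\begin{proof}
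Both $X$ and $B_j$ are closures of unions of atoms. So they are compact
subsurfaces bounded by circles of $C\cup\partial M$, we have
$\fr B_j=B_j\cap X$, and $B_j$ contains a critical point. Either $B_j$ is one
of the disks removed from some $N_i$, or it is the closure of a union of
blocks with $\chi=0$. In the second case $\chi(B_j)=0$ and $\partial B_j$
contains a circle of $E$. Hence $B_j$ is a cylinder or a M\"obius band with
non-contractible boundary.
\end{proof}

\section{Lifts of diffeomorphisms to the universal covering}\label{sec:lift}
Let $p\colon\tM\to M$ be the universal covering, with a fixed orientation of
$\tM$, and let $\Gamma$ be its deck group. This group is torsion-free, so
non-contractible circles lift to lines.

Given $h\in\Stab'(f)$, lift an isotopy from $\id_M$ to $h$, starting at
$\id_{\tM}$. Denote the end of the lifted isotopy by $\tilde h$. It commutes
with $\Gamma$, preserves orientation, and maps each line of $\partial\tM$ to
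itself.

\begin{proposition}\label{pr:edges}
For each $i$, the map $\tilde h$ fixes all vertices of the graph $p^{-1}(K_i)$
and maps each of its edges to itself preserving orientation.
\end{proposition}
\begin{proof}
We omit the index $i$. The disjoint lines of $p^{-1}(E)$ cut the simply
connected surface $\tM$ into simply connected pieces, and the dual graph of
this decomposition is a tree. Both $\Gamma$ and $\tilde h$ act on the tree. Let
$\tN$ be any piece over $N$, and let $G\cong\pi_1N$ be its stabilizer in
$\Gamma$. Since $\chi(N)<0$, the group $G$ is infinite and not cyclic. In
particular $\tN$ is non-compact, and hence contractible.

\smallskip
\emph{Step 1: $\tilde h(\tN)=\tN$.}
As $\tilde h$ commutes with $G$, both vertices $\tN$ and $\tilde h(\tN)$ of the
tree are fixed by $G$. If they were distinct, $G$ would fix the edges of the
path between them. But the stabilizer of an edge is the deck group of a line
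covering a circle, so it is cyclic.

\smallskip
\emph{Step 2: $\tilde h$ preserves some oriented edge of $p^{-1}(K)$ in $\tN$.}
The set $N\setminus K$ consists of open disks and of collars of the ends and
boundary circles of $N$. Let $Z$ be the union of $K$ and these disks. It is a
finite cell complex and a deformation retract of $N$. So
$\tZ=p^{-1}(Z)\cap\tN$ is a contractible complex whose cells are freely
permuted by $G$. By Step~1, $h$ preserves $N$, and therefore also $R$, $K$ and
$Z$. Thus $\tilde h$ permutes the cells of $\tZ$ and induces $G$-equivariant
maps $a_m\colon C_m\to C_m$ of its cellular chain groups.

Choose one oriented cell in each $G$-orbit. Let $\langle\,,\rangle$ be the
scalar product in which the translates of the chosen cells are orthonormal.
For an equivariant endomorphism $a$ of $C_m$ put
\[
\tr a=\sum_e\langle ae,e\rangle,
\]
where $e$ runs over the chosen $m$-cells. If $\alpha\colon C_m\to C_n$ and
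$\beta\colon C_n\to C_m$ are equivariant, then
\[
\tr(\beta\alpha)
=\sum_{e,e'}\sum_{g\in G}
\langle\alpha e,ge'\rangle\,\langle\beta e',g^{-1}e\rangle
=\tr(\alpha\beta),
\]
where $e'$ runs over the chosen $n$-cells.

The complex $C_*$ is a free resolution of $\Z$ over $\Z G$, and $a_*$ induces
the identity on $\Z$. Hence $a_*-\id=\partial s+s\partial$ for an equivariant
chain homotopy $s$. In the alternating sum of traces the terms on the right
cancel, which leaves
\begin{equation}\label{eq:trace}
\tr a_0-\tr a_1+\tr a_2=\chi(Z)=\chi(N)<0.
\end{equation}
A chosen cell contributes $0$ to $\tr a_m$ if $\tilde h$ maps it to another
cell. Otherwise it contributes $1$ or $-1$, according as its orientation is
preserved or reversed. So $\tr a_0\geq0$, and $\tr a_2\geq0$ because $\tilde h$
preserves the orientation of $\tM$. By \eqref{eq:trace}, $\tr a_1>0$, which
gives the required edge.

\smallskip
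\emph{Step 3: propagation.}
The map $\tilde h$ respects the cyclic order of half-edges around vertices. So
if it preserves one half-edge at a vertex, it preserves all of them. The graph
$p^{-1}(K)\cap\tN$ is connected, being the $1$-skeleton of $\tZ$. Starting from
the edge of Step~2, we therefore reach all its vertices and edges.
\end{proof}

Two lifts of $h$ with a common fixed point coincide, so $\tilde h$ does not
depend on the chosen isotopy. Let $\tilde f\colon\tM\to\R$ be a real-valued
lift of $f\circ p$. The function $\tilde f\circ\tilde h-\tilde f$ is constant
and vanishes at a fixed vertex. Hence $\tilde f\circ\tilde h=\tilde f$.

\section{Shifts along level curves}\label{sec:shift}

\subsection{The flow}
Lift a Riemannian metric from $M$ to $\tM$, and let $H$ be the gradient of
$\tilde f$ turned through the angle $\pi/2$. On a punctured disk around a lift
of a saddle $z$, the lift of exactly one of the fields $\pm F_z$ is a positive
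multiple of $H$. Interpolate between that field and $H$, using a bump function
pulled back from $M$. We obtain a field $F$ on $\tM$ that is a lift of
$\pm F_z$ near each lift of each saddle $z$, vanishes at the critical points,
and is a positive multiple of $H$ elsewhere.

The field $F$ is bounded and tangent to $\partial\tM$, so it has a global flow
$\Phi$. The non-constant orbits are the components of the level sets of
$\tilde f$ with the critical points removed. For $g\in\Gamma$ put $\eps(g)=1$
if $g$ preserves orientation and $\eps(g)=-1$ if not. By construction
$g_*F=\eps(g)F$, that is,
\begin{equation}\label{eq:skew}
g\,\Phi(x,t)=\Phi(gx,\eps(g)t).
\end{equation}
A continuous function $\sigma$ is called a \emph{shift function} of the map
$x\mapsto\Phi(x,\sigma(x))$.

\begin{lemma}\label{lm:unique}
Let $V\subset\tM$ be a connected open set containing a regular point with
non-periodic orbit. Then a map $V\to\tM$ has at most one shift function.
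\end{lemma}
\begin{proof}
The difference $\delta$ of two shift functions satisfies
$\Phi(x,\delta(x))=x$, so it vanishes at the given point. A flow box shows
that there are no small non-zero periods near a regular point. Hence the
condition $\delta=0$ is both open and closed on the set of regular points of
$V$. That set is connected and dense in $V$.
\end{proof}

\subsection{The shift function of $\tilde h$}
Let $W$ be the union of $K_1\cup\dots\cup K_k\cup\partial M$ and all cylinders
of $M\setminus(\Crit\cup\partial M)$ adjacent to this set. It is an open
neighbourhood of
\[
Y=X\cup\partial M,
\]
and its only critical points are the vertices of the $K_i$. Put
$\tW=p^{-1}(W)$.

\begin{proposition}\label{pr:shift}
For every $h\in\Stab'(f)$, the restriction of $\tilde h$ to $\tW$ has a unique
shift function $\sigma_h$. It is smooth, and
\begin{equation}\label{eq:equiv}
\sigma_h(gx)=\eps(g)\,\sigma_h(x),\qquad g\in\Gamma.
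\end{equation}
As $h$ runs along a path in $\Stab'(f)$, the function $\sigma_h$ varies
continuously, with all derivatives, on compact sets of regular points.
\end{proposition}
\begin{proof}
Each component of $\tW$ contains an edge over some $K_i$ or a line of
$\partial\tM$. These are non-periodic orbits, so Lemma~\ref{lm:unique} gives
uniqueness. By \eqref{eq:skew}, if $\sigma_h$ is a shift function of
$\tilde h$, then so is $\eps(g)\,\sigma_h\circ g$. This gives \eqref{eq:equiv}.
It remains to prove existence, smoothness and continuity.

\smallskip
\emph{Step 1: reduction to a star.}
Let $L$ be a component of $p^{-1}(K_i)$ or of $\partial\tM$. Its \emph{star}
$U$ is the union of $L$ and the adjacent components of
$\tM\setminus p^{-1}(\Crit\cup\partial M)$. Each of these components is
attached to $L$ by one end only, since $\tilde f$ is constant on $L$. So $U$
deformation retracts to $L$.

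The stars are open and $\Phi$-invariant, and their union is $\tW$. Two
distinct stars can meet only over a cylinder that is adjacent to $\partial M$
or has both halves in $X$. The circles of such a cylinder are
non-contractible, because $M$ is not a disk and no $R_i$ lies in one of the
disks of \S\ref{sec:blocks}. Thus the overlaps consist of non-periodic orbits,
where any two shift functions of $\tilde h$ agree. It is therefore enough to
work on a single star $U$.

\smallskip
\emph{Step 2: unwrapping the periodic orbits.}
We have $\tilde h(L)=L$, and so $\tilde h(U)=U$. Let $\hU$ be the universal
covering of $U$. The preimage $\hL$ of $L$ in it is connected. We lift $F$,
$\Phi$ and $\tilde f$ to $\hU$ and keep their names. A periodic orbit in $\hU$
would bound a disk containing a local extremum of $\tilde f$, and $\hU$ has no
extrema. So the components of $\hU\setminus\hL$ are strips $\R\times J$, in
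which $\tilde f$ is the projection to $J$.

If $L$ is a boundary line, then $\hU=U$ is a single half-open strip, and we put
$\hat h=\tilde h|_U$. If $L$ is a graph, let $\hat h$ be the lift of
$\tilde h|_U$ fixing one vertex of $\hL$. By Proposition~\ref{pr:edges} and the
connectedness of $\hL$, it preserves all vertices and oriented edges of $\hL$.
As it preserves orientation, it preserves both sides of each edge, and hence
each strip. It also commutes with the deck group of $\hU\to U$, since its
conjugates are lifts of $\tilde h|_U$ fixing the same vertices.

In both cases $\hat h$ preserves $\tilde f$, so it maps every orbit to itself.
For each regular point $x\in\hU$ there is thus exactly one number $\sigma(x)$
with
\[
\hat h(x)=\Phi(x,\sigma(x)).
\]
This function is invariant under the deck group, so it descends to the set of
regular points of $U$.

\smallskip
\emph{Step 3: regular points.}
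Fix a regular point $x_0\in\hU$ and put $t_0=\sigma(x_0)$. Around
$\hat h(x_0)$ choose a rectangular chart $(u,v)$ with $v=\tilde f$ and
$F=\partial/\partial u$. For $x$ near $x_0$, the points $\hat h(x)$ and
$\Phi(x,t_0)$ lie in this chart and have the same coordinate $v$. Therefore
\begin{equation}\label{eq:sigma}
\sigma(x)=t_0+u(\hat h(x))-u(\Phi(x,t_0)),
\end{equation}
and $\sigma$ is smooth near $x_0$. When $h$ runs along a path, $\tilde h$ and
$\hat h$ vary continuously, by lifting of homotopies. Formula \eqref{eq:sigma}
remains valid for nearby parameters, with the same $t_0$ and the same chart.
This proves the continuity statement.

\smallskip
\emph{Step 4: saddles.}
Let $\hat z$ be a vertex of $\hL$ over a saddle $z$. Identify a neighbourhood
of $\hat z$ with a round disk $D\subset U_z$ in the chart \eqref{eq:local}, so
small that $F=\pm F_z$ on $D$. The level of $z$ consists of $2n$ rays, which
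cut $D$ into $2n$ sectors. Within each sector the level sets of
$\operatorname{Re}w^n$ are connected. Since $\hat h$ preserves orientation and
all half-edges at $\hat z$, it keeps each point close to $\hat z$ in its ray or
sector. So it keeps that point on its $F_z$-orbit.

By Definition~\ref{def:adm}, $\hat h(x)=\Phi_z(x,\sigma_z(x))$ near $\hat z$
for a smooth function $\sigma_z$. As $z$ is a fixed point of $\Phi_z$, the
orbit segments involved stay in $D$ when $x$ is close enough to $\hat z$. Hence
$\hat h(x)=\Phi(x,\pm\sigma_z(x))$, and $\sigma=\pm\sigma_z$ on a punctured
neighbourhood of $\hat z$. Thus $\sigma$ extends smoothly over the vertices and
gives the required function on $U$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
Statement (1) is Lemma~\ref{lm:X}. Let $\Stab''$ be the group of all
$h\in\Stab'(f)$ such that $\tilde h$ is the identity over some neighbourhood of
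$Y$. Then
\[
\Stab''\subset\Stab'(f,X)\subset\Stab'(f).
\]

\subsection*{Construction of the deformation}
Choose a smooth function $\mu\colon M\to[0,1]$ that equals $1$ near $Y$, has
support in $W$, and on each cylinder $S^1\times J$ depends only on the
coordinate in $J$. We write $\mu$ also for $\mu\circ p$. It is constant on the
orbits of $\Phi$. For $h\in\Stab'(f)$ and $t\in[0,1]$ put
\begin{equation}\label{eq:deform}
\tilde h_t(x)=
\begin{cases}
\Phi\bigl(x,(1-t\mu(x))\,\sigma_h(x)\bigr), & x\in\tW,\\
\tilde h(x), & x\notin\supp\mu.
\end{cases}
\end{equation}
The two formulas agree where both apply. By \eqref{eq:skew} and
\eqref{eq:equiv}, $\tilde h_t$ commutes with $\Gamma$. So it covers a smooth
homotopy $h_t\colon M\to M$ with $h_0=h$ and $f\circ h_t=f$.

\begin{claim}\label{cl:deform}
The maps $h_t$ have the following properties.
\begin{enumerate}
\item[\rm(a)] $h_t\in\Stab'(f)$ for all $t$, and $h_1\in\Stab''$.
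\item[\rm(b)] If $h\in\Stab'(f,X)$, then all $h_t$ are fixed on a common
neighbourhood of $X$. If $h\in\Stab''$, then all $h_t$ lie in $\Stab''$.
\item[\rm(c)] The map $h\mapsto h_1$ takes paths in $\Stab'(f)$ to paths in
$\Stab''$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) For a smooth function $\tau$, the differential at $x$ of the map
$x\mapsto\Phi(x,\tau(x))$ is
\[
\xi\mapsto d\Phi_{\tau(x)}\bigl(\xi+d\tau(\xi)F(x)\bigr),
\qquad\text{where }\Phi_c=\Phi(\cdot,c).
\]
Its determinant is a positive multiple of $1+d\tau(F)$. Since $\tilde h$
preserves orientation, $1+d\sigma_h(F)>0$. For $\tau=(1-t\mu)\sigma_h$ we use
$d\mu(F)=0$ to get
\[
1+d\tau(F)=t\mu+(1-t\mu)\bigl(1+d\sigma_h(F)\bigr)>0.
\]
So $h_t$ is a local diffeomorphism of the compact surface $M$ preserving
$\partial M$, and hence a covering. It is homotopic to the identity, so it has
one sheet. Thus $h_t\in\Stab'(f)$. The family \eqref{eq:deform} prolongs the
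lifted isotopy that ends at $\tilde h$, so $\tilde h_t$ is the lift of $h_t$
defined in \S\ref{sec:lift}. Finally, $\tilde h_1$ is the identity wherever
$\mu=1$.

(b) Let $h$ be fixed on an open neighbourhood $V\subset W$ of $X$. We may
assume that each component of $V$ meets $X$, and so contains some $K_i$. On
each component of $p^{-1}(V)$, the map $\tilde h$ covers the identity and fixes
a vertex by Proposition~\ref{pr:edges}. So it is the identity there.
Lemma~\ref{lm:unique} gives $\sigma_h=0$ on $p^{-1}(V)$, and then
$\tilde h_t=\id$ on $p^{-1}(V)$ for all $t$. If $h\in\Stab''$, then $\tilde h$
is by definition the identity over a neighbourhood of $Y$, and
Lemma~\ref{lm:unique} applies in the same way.

(c) The surface $\tM$ is covered by three open sets that do not depend on $h$.
On the interior of $\{\mu=1\}$ we have $\tilde h_1=\id$. Off $\supp\mu$ we have
$\tilde h_1=\tilde h$. On the set of regular points of $\tW$, the map
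$\tilde h_1$ varies continuously by Proposition~\ref{pr:shift}.
\end{proof}

\subsection*{Proof of (3)}
Let $\mathcal{G}$ be either $\Stab'(f,X)$ or $\Stab'(f)$. By (a) and (b), each
$h\in\mathcal{G}$ is joined in $\mathcal{G}$ to $h_1\in\Stab''$. Suppose that
$h^0,h^1\in\Stab''$ are joined by a path $h^s$ in $\mathcal{G}$. By (b) and
(c), the three paths $(h^0)_t$, $(h^s)_1$ and $(h^1)_{1-t}$ together join them
in $\Stab''$. Hence
\begin{equation}\label{eq:pi0}
\pi_0\Stab''\to\pi_0\mathcal{G}\quad\text{is an isomorphism}
\end{equation}
for both choices of $\mathcal{G}$. This implies (3).

\subsection*{Proof of (4) and (2)}
Let $h\in\Stab''$. It preserves each $B_j$ and is fixed near
$\partial B_j\subset Y$. If $B_j$ is a cylinder, then by Lemma~\ref{lm:X} a
component of $p^{-1}(B_j)$ is its universal covering, and $\tilde h$ is fixed
on both boundary lines of that component. So $(*)$ gives
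$h|_{B_j}\in\Stab'(f|_{B_j},\partial B_j)$ in all cases.

Conversely, take an element of each group $\Stab'(f|_{B_j},\partial B_j)$ and
extend them by the identity. The result is isotopic to $\id_M$ by an isotopy
fixed near $Y$, so it lies in $\Stab''$. Thus extension by the identity is an
isomorphism of topological groups
\[
\prod_{j=1}^{l}\Stab'(f|_{B_j},\partial B_j)\cong\Stab'',
\]
and (4) follows from \eqref{eq:pi0}.

Now let $h\in\Stab'(f,X)$. By (a) and (b), it is isotopic to $h_1\in\Stab''$
relative to a neighbourhood of $X$. We have just seen that $h_1|_{B_j}$ is
isotopic to the identity relative to a neighbourhood of $\partial B_j$. This
proves (2) and completes the proof of Theorem~\ref{th:main}. \qed

\medskip
The following example is not part of the proof. It justifies
Remark~\ref{rem:frontier}.

\begin{example}\label{ex:boundary}
Add to the height function on $S^1\times[0,1]$ a bump with one maximum and one
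saddle, and pull the result back by the connected double covering. The new
function is invariant under the half-turn of the cylinder. The half-turn swaps
its two saddles, which lie on one critical component $K$. Regard this cylinder
as a boundary collar of a pair of pants $M$, and extend the function to a
Morse function $f$ satisfying {\sf(Bd)}. Undoing the rotation along the level
circles just beyond the collar extends the half-turn to an element
$h\in\Stab'(f)$.

Let $X$ be any subsurface satisfying (1) and (3). Every element of the path
component of $h$ swaps the two saddles, so by (3) they lie outside $X$. A
circle of $\partial X$ meeting $K$ would lie in $K$ and pass through a saddle.
Hence $K\cap X=\varnothing$, and $K$ lies in some $B_j$. Close to $K$ there is
a regular level circle $\gamma\subset B_j\setminus X$ parallel to a circle of
$\partial M$. So $B_j$ is a cylinder with core $\gamma$.

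An $f$-preserving Dehn twist along $\gamma$ is isotopic to $\id_M$, because
isotopies may rotate $\partial M$. It therefore belongs to $\Stab'(f,X)$. But
it is not isotopic to the identity in $B_j$ relative to the whole of
$\partial B_j$. So for this $f$ no subsurface satisfies (1)--(3) with
$\partial B_j$ in place of $\fr B_j$.
\end{example}

\end{document}
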